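# Constant-Factor Fair Clustering in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fair $k$-median problem the points are colored, and every cluster must contain a prescribed share of each color. For two colors and a fixed balance, Backurs et al. (2019) gave a nearly linear time $O(d\log n)$-approximation in $\mathbb R^d$, and asked whether a constant factor is possible.

We give a constant-factor approximation, for any fixed shares of $\ell$ colors, that runs in time $\tilde O(nd+\ell kn^{\varepsilon})$ and violates no constraint. This is nearly linear whenever $\ell k\le n^{1-\varepsilon}$, and it matches the known running time for unconstrained $k$-median up to a factor $\ell n^\varepsilon$ in the second term. When each cluster must reproduce the color proportions of the data exactly, our constant depends only on $\varepsilon$, and not on the proportions or the number of colors. The best published factor for this case was $O(\log k)$, in time exponential in the number of colors. Our main tool is a fast constant-factor algorithm for finding the integer vector closest to a given vector in earth mover's distance.

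## 1 Introduction

Clusters are often the units to which decisions are applied, so it matters who is represented in them. Chierichetti et al. (2017) formalized this by requiring every cluster to be balanced with respect to a sensitive attribute. Their algorithm takes super-quadratic time. Backurs et al. (2019) reached nearly linear time by embedding the points into a tree, which costs a factor of $d\log n$ in the approximation. They left open the design of a constant-factor algorithm with nearly linear running time. This paper addresses that question.

We first fix the model. Let $P$ be a multiset of $n$ points in $\mathbb R^d$, each with one of $\ell$ colors. Let $a_1,\dots,a_\ell,q$ be positive integers with $\sum_c a_c\le q$. A set is *fair* if, for every $c$, at least an $a_c/q$ fraction of its points have color $c$. This covers two standard notions.

- *$(r,b)$-balance* (Chierichetti et al., 2017; Backurs et al., 2019) is the case $\ell=2$, $a_1=a_2=b$, $q=r+b$.
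- *Exact fairness* (Rösner and Schmidt, 2018) is the case $\sum_c a_c=q$. Every cluster then has the same color proportions as $P$.

The goal is to partition $P$ into at most $k$ fair clusters and choose a center for each, minimizing the sum of distances from the points to their centers. Let $\mathrm{OPT}$ be the optimal cost. A solution exists exactly when $P$ is fair, which we assume. Like Backurs et al., we assume that all nonzero distances lie in $[1,\mathrm{poly}(n)]$. We also assume $q\le\mathrm{poly}(n)$.

**Theorem 1.1.** *For every fixed $\varepsilon\in(0,1)$ there is an $\tilde O(nd+\ell kn^\varepsilon)$-time algorithm that, with high probability, returns a fair $k$-clustering of cost at most*

*(a) $O_\varepsilon(\ell q^2)\cdot\mathrm{OPT}$ in general, and hence $O_\varepsilon((r+b)^2)\cdot\mathrm{OPT}$ for $(r,b)$-balance;*

*(b) $O_\varepsilon(1)\cdot\mathrm{OPT}$ for exact fairness, with a constant that depends only on $\varepsilon$.*

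Part (a) replaces the factor $O(d\,(r^8+b^8)\log n)$ of Backurs et al. by one that is independent of $d$, $n$ and $k$. Part (b) rests on the following result, which is our main technical contribution.

**Theorem 1.2 (Integer Rounding).** *Let $G=(V,E)$ be a connected graph with $m$ edges, at most $n$ vertices and positive integer edge lengths. Let $w\in\frac1q\mathbb Z_{\ge0}^V$ have an integer sum, and let all input numbers be at most $\mathrm{poly}(n)$. For every fixed $\varepsilon\in(0,1)$, an $O(mn^\varepsilon)$-time algorithm finds with high probability a vector $y\in\mathbb Z_{\ge0}^V$ such that*
$$\|w-y\|\le O(\varepsilon^{-5})\cdot\min_{y^*}\|w-y^*\|.$$
*Here $\|\cdot\|$ is the earth mover's norm of $G$, and $y,y^*$ are integer vectors with the same sum as $w$.*

**Related work.** For $(r,1)$-balance, Chierichetti et al. (2017) obtained a factor of $O(r)$. Böhm et al. (2020) obtained a constant factor for exact fairness when all colors have the same size. Their nearly linear time version inherits the factor $d\log n$. For general proportions, Dai et al. (2022) gave an $O(\log k)$-approximation in time exponential in $\ell$. Vakilian (2026) gave a polynomial-time $O(\log k)$-approximation for pairwise fairness, which includes $(r,b)$-balance. Other constant-factor algorithms either violate the constraints additively (Bercea et al., 2019; Bera et al., 2019) or take time exponential in $k$ (Bandyapadhyay et al., 2021). We know of no published constant factor without violations for general $(r,b)$, or for general exact proportions, even in polynomial time.

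**Range of the parameters.** A nonempty fair cluster contains every color, so we may assume $k\le n/\ell$. The running time is therefore at most $\tilde O(nd+n^{1+\varepsilon})$, and it is $\tilde O(nd)$ for $\ell k\le n^{1-\varepsilon}$. For $k$ close to $n$ we do not remove the factor $n^\varepsilon$. Doing so is open even for assigning points to approximately nearest given centers (Jiang et al., 2025). We also do not remove the dependence on $q$ in part (a). That would give a constant factor for uniform capacitated $k$-median (Bandyapadhyay et al., 2024). Our constants are large, and the results are theoretical.

**Our techniques.** We compute unconstrained centers and then repair the color counts by flows in a sparse graph on the centers. This reduction uses standard tools. The difficulty is that the repaired counts must be integers. For part (a), we pay for integrality with the support of a few min-cost flows, which costs a factor depending on $q$.

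To avoid that loss we prove Theorem 1.2. The rounding problem contains both minimum-cost perfect matching and transshipment, and optimal solutions can mix the two at all scales. Our key lemma says that if the residual $w-y$ is cheap to route within every ball, then no integer vector is much better than $y$. Its proof is a Vitali covering argument on alternating paths. The algorithm goes through the scales in increasing order, and contracts the balls where this condition fails. The lemma charges each contraction to a part of the optimal flow that then disappears, so the charges do not accumulate over the scales. To undo the contractions we buy a Steiner forest, using the moats of Agrawal et al. (1995) and Goemans and Williamson (1995). Our moats are deliberately oversized, in the spirit of Bateni et al. (2011).

## 2 Preliminaries

**Transportation norms.** Let $\delta$ be a pseudometric on a finite set $V$. For $x\in\mathbb R^V$ with sum zero, $\|x\|_\delta$ is the minimum cost of a flow with supplies $x$. By duality it equals the maximum of $\langle\psi,x\rangle$ over 1-Lipschitz functions $\psi$.

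A *price* is a nonnegative 1-Lipschitz function $\pi$ on $V$. For any $x\in\mathbb R^V$, define
$$\|x\|_\pi=\max\{\langle\psi,x\rangle:\ \psi\text{ is 1-Lipschitz and }|\psi|\le\pi\}.$$
View an integer vector $z$ as a collection of positive and negative *units*. A *pairing* partitions the units into pairs of opposite sign and singletons. A pair costs the distance between its units, and a singleton costs its price. By duality and the integrality of flows, $\|z\|_\pi$ is the minimum cost of a pairing.

The *cone* of radius $\sigma$ at $v$ is the price $K_{v,\sigma}(u)=\max\{0,\sigma-\delta(u,v)\}$.

**Lemma 2.1.** *Let $\pi_1,\dots,\pi_s$ be prices, and let $\psi$ be 1-Lipschitz with $0\le\psi\le\max_t\pi_t$. Then $\psi=\sum_t\psi_t$, where each $\psi_t$ is 2-Lipschitz and $0\le\psi_t\le\min\{\psi,\pi_t\}$.*

*Proof.* Take $\psi_t=\min\{\psi,\max_{j\le t}\pi_j\}-\min\{\psi,\max_{j<t}\pi_j\}$, where an empty maximum is $0$. ∎

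**Known algorithms.** We use the following results. Graphs have $m$ edges, at most $n$ vertices and integer data bounded by $\mathrm{poly}(n)$.

- **(T1)** An integer min-cost flow can be found in $m\cdot n^{o(1)}$ time (Chen et al., 2022; van den Brand et al., 2023).
- **(T2)** For any $\sigma$, a *cover of radius $\sigma$* can be found in $\tilde O(mn^\varepsilon)$ time. This is a family of vertex sets of diameter at most $D\sigma$, with $D=O(1/\varepsilon)$, such that every ball of radius $\sigma$ lies in some set and every vertex lies in $\tilde O(n^\varepsilon)$ sets (Awerbuch et al., 1998).
- **(T3)** Among any given vertices, a maximal subset with pairwise distances above a given threshold can be found in $\tilde O(m)$ expected time, by pruned Dijkstra searches in random order (Eppstein et al., 2020).
- **(T4)** An $O(1)$-approximate Steiner forest can be found in $\tilde O(m)$ time (Cole et al., 2001).
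- **(T5)** An $O_\varepsilon(1)$-approximate set $C\subseteq P$ of centers for unconstrained Euclidean $k$-median can be found with constant probability in $\tilde O(nd+k^{1+\varepsilon})$ time (Jiang et al., 2025, Section 1.1, using the coreset of Draganov et al., 2024).

## 3 High-level Description of Our Algorithm

**Preprocessing phase: a sparse graph on the centers.** We compute centers $C$ by (T5). They will also be the centers of the fair clustering.

**Lemma 3.1.** *In $\tilde O(nd+kn^\varepsilon)$ time we can compute, with high probability:*

- *a map $\phi:P\to C$ that sends each point to an $O_\varepsilon(1)$-approximate nearest center;*
- *a graph $G$ on $C$ with $\tilde O(kn^\varepsilon)$ edges and integer lengths, whose metric satisfies $\|u-v\|_2\le\delta(u,v)\le O_\varepsilon(1)\|u-v\|_2$.*

**Phase 1: repairing the counts.** Let $x_c(v)$ be the number of points of color $c$ that $\phi$ sends to $v$. A *repair* is a family of nonnegative integer counts $\hat x_c(v)$, with the same total for each color, that is fair at every center. Its cost is $\sum_c\|x_c-\hat x_c\|_\delta$. Let $A^*$ be the least cost of a repair. The next observation is standard; see Bera et al. (2019) and Dai et al. (2022).

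**Lemma 3.2.** $A^*=O_\varepsilon(1)\cdot\mathrm{OPT}$.

**Theorem 3.3.** *In $\tilde O(\ell kn^{2\varepsilon})$ time we can find, with high probability, a repair of cost*

*(a) $O(\ell q^2)A^*$ if $\sum_ca_c<q$, and*

*(b) $O(\varepsilon^{-5})A^*$ if $\sum_ca_c=q$.*

Part (a) is proved in Section 5. Part (b) follows from Theorem 1.2.

*Proof of Theorem 3.3(b).* We may assume $\gcd(a_1,\dots,a_\ell)=1$. The fair count vectors are then the nonnegative integer multiples of $a=(a_1,\dots,a_\ell)$. So an optimal repair has counts $a_cy^*(v)$ for an integer vector $y^*$.

Let $w=\frac1q\sum_cx_c$. The triangle inequality gives $\|w-y^*\|\le A^*/q$. Theorem 1.2 returns $y\ge0$ with $\|y-y^*\|=O(\varepsilon^{-5})A^*/q$. The repair $\hat x_c=a_cy$ costs at most $A^*+q\|y-y^*\|$. ∎

**Phase 2: reassigning the points.** For each color $c$ we compute an integer min-cost flow from $x_c$ to $\hat x_c$. This flow is acyclic. We process the centers in topological order and pass lists of points along the edges. With balanced search trees, each edge needs one split and one concatenation.

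*Proof of Theorem 1.1.* The resulting clusters have counts $\hat x$, so they are fair. Their cost is at most $\sum_p\|p-\phi(p)\|_2$ plus the cost of the repair. The first term is $O_\varepsilon(\mathrm{OPT})$, and the second is bounded by Lemma 3.2 and Theorem 3.3. We halve $\varepsilon$, repeat $O(\log n)$ times, and keep the cheapest fair output. ∎

## 4 Integer Rounding: a Bottom-up Approach on Graphs

In this section we prove Theorem 1.2. Let $\delta$ be the metric of $G$, let $y^*$ be an optimal integer vector, and let $Z^*=\|w-y^*\|_\delta$. With $D$ as in (T2), set
$$\rho=2D+12,\qquad R=10\rho,\qquad\eta=\frac1{2400R},\qquad\sigma_i=R^i.$$
Scale the lengths so that every edge is longer than $4R$. Choose $T=O(\log n)$ so that $\sigma_T$ is at least twice the diameter of $G$.

### 4.1 Description of a Stage

The algorithm runs stages $1,\dots,T$. *State $i$* is the state after stage $i$. It consists of an integer vector $y_i$ and a partition of $V$ into *nodes*, each with a *level* in $\{0,\dots,i\}$. In state $0$ every vertex is a node of level $0$, and $y_0$ rounds each entry of $w$ to a nearest integer.

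Let $g_i=w-y_i$. Let $\delta_i$ be the shortest-path pseudometric after contracting each node, and let $B_i(X,\sigma)$ be the set of vertices within $\delta_i$-distance $\sigma$ of $X$. The *local norm* of a set $X$ is
$$N_i(X)=\max\{\langle\psi,g_i\rangle:\ \psi\text{ is 1-Lipschitz in }\delta_i,\ |\psi|\le\sigma_i,\ \psi=0\text{ outside }X\}.$$

> **Algorithm 1: Stage $i$.**
>
> 1. **Test.** For each $j\in\{i-1,i-2\}$ with $j\ge0$, compute a cover of radius $\sigma_i$ for $\delta_j$. Call a set $X$ of this cover *heavy* if $N_j(X)>\eta\sigma_j$.
> 2. **Seed.** Let $Q_i$ be a maximal subset of the union of the heavy sets whose pairwise $\delta_{i-1}$-distances exceed $(2D+2)\sigma_i$. Its elements are the *seeds*.
> 3. **Absorb.** Set $S_i=B_{i-1}(Q_i,(2D+4)\sigma_i)$. For $j=0,\dots,i-1$ in turn, add to $S_i$ all nodes of level $j$ within $\delta_{i-1}$-distance $4R\sigma_j$ of the current $S_i$.
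> 4. **Contract.** Link two vertices of $S_i$ if their $\delta_{i-1}$-distance is at most $4R\sigma_i$. The connected components become the nodes of level $i$. Nodes outside $S_i$ are unchanged.
> 5. **Round.** For each node $p$ of level $i$, take an integer nearest to $\langle K_{p,\sigma_i},g_{i-1}\rangle/\sigma_i$, where the cone is in $\delta_i$. Add it to $y_{i-1}$ at one vertex of $p$. Call the result $y_i$.

The test with $j=i-2$ will bound the cost of undoing the previous stage. Since $\sum_{j<i}4R\sigma_j\le8\sigma_i$, we have
$$S_i\subseteq B_{i-1}(Q_i,\rho\sigma_i).\tag{1}$$

A pair $(v,j)$ with $1\le j\le i$ is *clean* in state $i$ if $B_i(v,\sigma_j)$ contains no node of level $j$ or higher.

**Lemma 4.1.** *Every state $i$ has the following properties, with cones taken in $\delta_i$.*

- **(I1)** *For all $j\le i$, distinct nodes of level at least $j$ are more than $4\sigma_{j+1}$ apart.*
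- **(I2)** *If $(v,j)$ is clean, then $\|g_i\|_{K_{v,\sigma_j}}\le\eta\sigma_j$.*
- **(I3)** *If $p$ has level $i$, then $|\langle K_{p,\sigma_i},g_i\rangle|\le\sigma_i/2$.*

### 4.2 Local Norms Are Paid for by the Optimum

Fix an optimal transport plan $f^*\ge0$. Thus $h:=w-y^*=\sum_{u,v}f^*(u,v)(\mathbf 1_u-\mathbf 1_v)$ and $\sum_{u,v} f^*(u,v)\delta(u,v)=Z^*$. Define
$$\mu_i(Y)=\sum_{\{u,v\}\cap Y\ne\emptyset}f^*(u,v)\min\{\delta_i(u,v),\sigma_i\}.$$
If $\psi$ is 1-Lipschitz in $\delta_i$, vanishes outside $Y$, and satisfies $|\psi|\le t\sigma_i$ for some $t\ge1$, then
$$|\langle\psi,h\rangle|\le2t\,\mu_i(Y).\tag{2}$$

**Lemma 4.2.** *For every state $i$ and every $X\subseteq V$, we have $N_i(X)\le1000R\cdot\mu_i(B_i(X,8\sigma_i))$.*

*Proof.* All distances in this proof are in $\delta_i$. Write $Y=B_i(X,8\sigma_i)$, $\mu=\mu_i(Y)$ and $g=g_i$. The vector $z=g-h=y^*-y_i$ is an integer vector.

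**Step 1: a price.** Let $\Gamma$ consist of all nodes of level $i$, together with every node of level $j<i$ that is within $6\sigma_{j+1}$ of $V\setminus Y$. Then $\Gamma\supseteq V\setminus Y$. Put $\pi(v)=\min\{3\sigma_i,\delta_i(v,\Gamma)\}$. We claim that
$$\text{if a node }p\text{ of level }j\text{ has }\pi(p)>0,\text{ then }\pi(p)\ge3\sigma_{j+1}.\tag{3}$$
Indeed, $j<i$, and $p$ is more than $6\sigma_{j+1}$ from $V\setminus Y$. By (I1), nodes of $\Gamma$ of level at least $j$ are more than $4\sigma_{j+1}$ from $p$. Nodes of $\Gamma$ of lower level are within $6\sigma_j\le3\sigma_{j+1}$ of $V\setminus Y$, so they are more than $3\sigma_{j+1}$ from $p$.

**Step 2: a smaller price under which $g$ is cheap.** Let $M$ be an optimal pairing of $z$ for $\pi$. Give each unit a weight equal to the cost of its pair or singleton in $M$. The total weight is at most $2\|z\|_\pi$. Call a clean pair $(v,j)$ *dense* if the units in $B_i(v,\sigma_j/3)$ have total weight at least $\sigma_j/6$.

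Scan the dense pairs in order of decreasing $j$. Select a pair if its ball $B_i(v,\sigma_j/3)$ is disjoint from the balls already selected. The selected values $\sigma_j$ sum to at most $12\|z\|_\pi$. Let $\pi'$ be the minimum of $\pi$ and the maximum of the selected cones $K_{v,\sigma_j}$.

Apply Lemma 2.1 to the positive and negative parts of a test function, and use (I2). This gives
$$\|g\|_{\pi'}\le48\eta\|z\|_\pi.\tag{4}$$
The ball of any dense pair $(u,j)$ meets a selected ball that is at least as large. Hence
$$\pi'(u)\ge\min\{\pi(u),\sigma_j/3\}\quad\text{for every dense pair }(u,j).\tag{5}$$

**Step 3: $z$ is not much cheaper under $\pi'$.** We show that
$$\|z\|_\pi\le25R\,\|z\|_{\pi'}.\tag{6}$$
Let $M'$ be an optimal pairing for $\pi'$. We keep its pairs and treat its singletons anew.

Each singleton $u$ of $M'$ starts a path that alternates between pairs of $M$ and pairs of $M'$. The path ends either in a singleton of $M$, or in a singleton $u'$ of $M'$ of opposite sign. These paths are disjoint. The *items* of a path are its pairs and its final singleton of $M$, if there is one. The *length* of the path is the total cost of its items. In the first case the length is at least $\pi(u)$, since $\pi$ is 1-Lipschitz. In the second case it is at least $\delta_i(u,u')$.

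Let $L$ be the cost of the pairs of $M'$ on the path. We claim that
$$\text{if }(u,j)\text{ is clean, and both }\pi(u)\text{ and the length are at least }\sigma_j,\text{ then }\sigma_j\le6(L+\pi'(u)).\tag{7}$$
Take the shortest initial segment of length at least $\sigma_j/3$. Each of its items has a unit in $B_i(u,\sigma_j/3)$. Either its items from $M'$ cost at least $\sigma_j/6$, or $(u,j)$ is dense and (5) applies. This proves (7).

If the path has two singletons of $M'$, name them so that $\pi(u)\ge\pi(u')$.

*Case 1: there is no $u'$, or $\delta_i(u,u')\ge\pi(u)/2$.* We leave the singletons unpaired, at cost at most $2\pi(u)$. Suppose $\pi(u)>0$, and choose $j$ with $2\sigma_j\le\pi(u)<2\sigma_{j+1}$. By (3) and the bound $\pi\le3\sigma_i$, we have $1\le j\le i$. On $B_i(u,\sigma_j)$ the price lies strictly between $0$ and $3\sigma_{j+1}$, so $(u,j)$ is clean by (3). Now (7) gives $2\pi(u)\le24R(L+\pi'(u))$.

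*Case 2: $\delta_i(u,u')<\pi(u)/2$.* We pair $u$ with $u'$. Both of their prices exceed $\delta_i(u,u')$. Suppose this distance is positive, and choose $j$ with $3\sigma_j\le\delta_i(u,u')<3\sigma_{j+1}$. By (I1) and the bound $\pi\le3\sigma_i$, we have $1\le j\le i$. If neither $(u,j)$ nor $(u',j)$ were clean, two distinct nodes of level at least $j$ would be within $3\sigma_{j+1}+2\sigma_j$ of each other, contrary to (I1). Applying (7) at a clean end gives $\delta_i(u,u')\le18R(L+\pi'(u)+\pi'(u'))$.

Summing over the paths proves (6). By (2) and (4), $\|z\|_{\pi'}\le48\eta\|z\|_\pi+6\mu$. Since $25R\cdot48\eta=1/2$, we conclude that
$$\|z\|_\pi\le300R\mu.$$

**Step 4: the nodes of level $i$.** Move each singleton of $M$ of price below $3\sigma_i$ to a nearest vertex of $\Gamma$, and delete all other units. This gives an integer vector $z'$ supported on $\Gamma$. Let $\psi$ be 1-Lipschitz and supported on $Y$, with $|\psi|\le\sigma_i$. Then $|\langle\psi,z-z'\rangle|\le\|z\|_\pi$, so
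$$|\langle\psi,g-z'\rangle|\le(300R+2)\mu.\tag{8}$$

Let $\mathcal P$ be the set of nodes of level $i$ that meet $X$. Write $z'(p)$ for the sum of $z'$ over $p$, and let $s=\sum_{p\in\mathcal P}|z'(p)|$. Consider
$$\chi=\sum_{p\in\mathcal P}\operatorname{sign}(z'(p))\,K_{p,\sigma_i}.$$
By (I1), $\chi$ is 1-Lipschitz and $|\chi|\le\sigma_i$. Nodes of $\Gamma$ of level below $i$ are more than $2\sigma_i$ from $X$, so $\langle\chi,z'\rangle=\sigma_is$. By (I3) and the integrality of $z'$, we have $\langle\chi,g\rangle\le\sigma_is/2$. Thus (8) gives $\sigma_is\le2(300R+2)\mu$.

Finally, every $\psi$ in the definition of $N_i(X)$ satisfies $\langle\psi,z'\rangle\le\sigma_is$. By (8), $N_i(X)\le3(300R+2)\mu\le1000R\mu$. ∎

For a heavy set $X$ found by testing state $j$, write $X^+=B_j(X,8\sigma_j)$. Let $Y_i$ be the union of these sets over all heavy sets of stage $i$. Define
$$\tau_i=\mu_{i-1}(Y_i)+\mu_{i-2}(Y_i),\qquad W=\sum_i\sigma_i|Q_i|,$$
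with $\mu_{-1}=0$.

**Lemma 4.3.** *We have $\sum_i\tau_i\le7Z^*$ and $W=O(R^3/\eta)\,Z^*$.*

*Proof.* Fix a pair $(u,v)$ of the plan $f^*$, and consider its contribution per unit of mass. The stages with $\sigma_{i-1}<\delta(u,v)$ contribute at most $2\sigma_{i-1}$ each, and at most $4\delta(u,v)$ in total.

Let $i$ be the first of the remaining stages in which the pair meets $Y_i$. By the maximality of $Q_i$, we have $Y_i\subseteq B_{i-1}(Q_i,(2D+3)\sigma_i)$. So $u$ and $v$ both lie in $S_i$ and are linked, and $\delta_i(u,v)=0$. The pair contributes at most $2\delta(u,v)$ in stage $i$, at most $\delta(u,v)$ in stage $i+1$, and nothing later. This proves the first bound.

Each seed $v\in Q_i$ lies in a heavy set $X$ of some state $j\in\{i-1,i-2\}$. By Lemma 4.2, $\mu_j(X^+)\ge\eta\sigma_i/(1000R^3)$. Also $X^+\subseteq B_{i-1}(v,(D+1)\sigma_i)$, and these balls are disjoint. A pair of the plan meets at most two of them. Hence $\sigma_i|Q_i|\le2000R^3\tau_i/\eta$. ∎

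### 4.3 Undoing the Contractions

We define a second sequence of pseudometrics. View the edges of $G$ as line segments, and let $e_0=\delta$. Obtain $e_i$ from $e_{i-1}$ by giving length zero to the region within $e_{i-1}$-distance $3R\sigma_i$ of $Q_i$. The connected components of this region are the *moats* of stage $i$. The seeds of $Q_i$ that lie in one moat form a *group*.

Two seeds of $Q_i$ at $e_{i-1}$-distance at most $6R\sigma_i$ are in the same group. If $v,v'\in Q_i$ are in different groups, then
$$e_i(v,v')\le e_{i-1}(v,v')-6R\sigma_i.\tag{9}$$

For $u\in S_i$, let $s(u)$ be a seed of $Q_i$ nearest to $u$ in $\delta_{i-1}$. We check by induction that $e_i\le\delta_i$. Assume $e_{i-1}\le\delta_{i-1}$. By (1), $u$ lies in the moat of $s(u)$. If $u$ and $u'$ are linked, then $s(u)$ and $s(u')$ are within $(4R+2\rho)\sigma_i\le6R\sigma_i$ of each other. Therefore
$$\text{for all vertices }u\text{ of one node of level }i,\text{ the seeds }s(u)\text{ lie in one group.}\tag{10}$$
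So $e_i$ vanishes on each node of level $i$, and $e_i\le\delta_i$.

After stage $T$, the algorithm uses (T4) to find a forest $F$ in $G$ that connects each group of each stage. Let $\delta_F$ be the pseudometric of $G$ in which the edges of $F$ have length zero.

**Lemma 4.4.** *The length of $F$ is $O(RW)$.*

*Proof.* Let $L_i$ be the least $e_i$-length of a subgraph that connects each group of the stages after $i$. Then $L_T=0$, and it suffices to bound $L_0$. Put $t=\sum_{j>i}|Q_j|$.

Shrink each moat of stage $i$ to a point. In the resulting graph the later groups are connected by a forest of length $L_i$ with at most $t$ leaves. The degrees of the moats in this forest sum to at most $2|Q_i|+t$.

Now expand the moats and measure lengths in $e_{i-1}$. Join each edge end at a moat, and each later seed inside a moat, to a nearest seed of $Q_i$. Each such path costs at most $3R\sigma_i$. Then connect each group of stage $i$, at a cost of at most $6R\sigma_i$ per seed. This gives
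$$L_{i-1}\le L_i+12R\sigma_i\sum_{j\ge i}|Q_j|.$$
Summing over $i$ gives $L_0\le24RW$. ∎

**Lemma 4.5.** *For all $i$, $u$ and $v$, we have $\delta_F(u,v)\le2\delta_i(u,v)+8\rho\sigma_i$.*

*Proof.* We prove the same bound for the larger pseudometric $H_i=\delta_F+e_i$, by induction on $i$. It is clear for $i=0$. Since $H_i\le H_{i-1}$, it also holds if a $\delta_i$-shortest path from $u$ to $v$ avoids $S_i$.

Otherwise, split this path into $\delta_{i-1}$-segments separated by jumps inside nodes of level $i$. Replace each endpoint $x$ of a jump by $s(x)$. By (10), each jump now has $H_i$-length zero.

Consider a segment from $x$ to $x'$ between two jumps. If $s(x)$ and $s(x')$ are in the same group, their $H_i$-distance is zero. If not, then (1), (9) and the induction hypothesis give
$$H_i(s(x),s(x'))\le2\delta_{i-1}(x,x')+4\rho\sigma_i+8\rho\sigma_{i-1}-6R\sigma_i\le2\delta_{i-1}(x,x').$$
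The first and last segments each cost at most twice their length plus $2\rho\sigma_i+8\rho\sigma_{i-1}$. The total additive loss is at most $8\rho\sigma_i$. ∎

**Lemma 4.6.** *The entries of $g_T$ sum to zero, and $\|g_T\|_{\delta_F}=O(R^4)\,Z^*$.*

*Proof.* The sum is an integer. If $S_T\neq\emptyset$, then $V$ is a single node, and (I3) bounds the absolute value of the sum by $1/2$. Otherwise every pair $(v,T)$ is clean. Testing (I2) with the constants $\pm\sigma_T/2$ then bounds it by $2\eta$. In both cases the sum is zero.

Let $U_i=B_{i-1}(Q_i,9\rho\sigma_i)$. We first show that
$$\sum_iN_{i-1}(U_i)=O(R^2)\,Z^*.\tag{11}$$
The term $i=T$ is at most $1000RZ^*$ by Lemma 4.2.

For $i<T$, stage $i+1$ tested state $i-1$ with a cover of radius $\sigma_{i+1}=10\rho\sigma_i$. For each $v\in Q_i$, choose a set $X_v$ of that cover containing $B_{i-1}(v,\sigma_{i+1})$. A test function for $N_{i-1}(U_i)$ is bounded in absolute value by $\max_{v\in Q_i}K_{v,\sigma_{i+1}}$. Apply Lemma 2.1 to its positive and negative parts. Use one price for the maximum of the cones whose $X_v$ is heavy, and one price for each other cone. Lemma 4.2, applied to the union of the heavy sets $X_v$, gives
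$$N_{i-1}(U_i)\le4000R\,\mu_{i-1}(Y_{i+1})+4\eta\sigma_{i-1}|Q_i|.$$
Now (11) follows from Lemma 4.3.

Let $\psi$ be 1-Lipschitz in $\delta_F$, and define
$$\psi_i(v)=\min_u\big(\psi(u)+3\delta_i(u,v)\big).$$
Then $\psi=\psi_0\ge\psi_1\ge\cdots$, and $\psi_i$ is 3-Lipschitz in $\delta_i$. By Lemma 4.5, a minimizer $u$ satisfies
$$\psi(u)+3\delta_i(u,v)\le\psi(v)\le\psi(u)+2\delta_i(u,v)+8\rho\sigma_i.$$
Hence $\delta_i(u,v)\le8\rho\sigma_i$ and $0\le\psi-\psi_i\le8\rho\sigma_i$.

If $v\notin U_i$, then by (1) it is more than $8\rho\sigma_i$ from $S_i$. So $\delta_i(u,v)=\delta_{i-1}(u,v)$, and $\psi_i(v)=\psi_{i-1}(v)$. Thus $\psi_{i-1}-\psi_i$ is supported on $U_i$, bounded by $8\rho\sigma_i$, and 6-Lipschitz in $\delta_{i-1}$. It follows that
$$\langle\psi_{i-1}-\psi_i,g_{i-1}\rangle\le8\rho R\,N_{i-1}(U_i).$$

An integer nearest to a real number $t$ has absolute value at most $2|t|$. The cones used in the rounding step are supported on $U_i$, and any signed sum of them is 1-Lipschitz by (I1). Therefore $\sigma_i\|g_i-g_{i-1}\|_1\le2R\,N_{i-1}(U_i)$, and
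$$\langle\psi-\psi_i,g_i-g_{i-1}\rangle\le16\rho R\,N_{i-1}(U_i).$$

The left sides of the last two displays add up to $\langle\psi-\psi_i,g_i\rangle-\langle\psi-\psi_{i-1},g_{i-1}\rangle$. Telescoping and using (11) gives $\langle\psi-\psi_T,g_T\rangle=O(R^4)Z^*$.

Finally, $g_T$ has sum zero, so we may shift $\psi_T$ by a constant to make $|\psi_T|\le3\sigma_T$. Then $\langle\psi_T,g_T\rangle\le3N_T(V)\le3000RZ^*$. ∎

*Proof of Theorem 1.2.* Compute an optimal flow for $g_T$ in which the edges of $F$ are free. On each edge of $F$, subtract a nearest integer from the flow. The new flow has supplies $w-y'$ for an integer vector $y'$, and it carries at most $1/2$ on each edge of $F$. By Lemmas 4.3, 4.4 and 4.6,
$$Z:=\|w-y'\|_\delta\le\|g_T\|_{\delta_F}+\tfrac12\,\mathrm{length}(F)=O(R^5)\,Z^*=O(\varepsilon^{-5})\,Z^*.$$

It remains to remove negative entries. Write $y'=y^+-y^-$ with $y^+,y^-\ge0$. The mass $w+y^-$ can be transported onto $y^+$ at cost $Z$. Since $w\ge0$, the mass $y^-$ alone can be sent into the capacities $y^+$ at cost at most $Z$. An integer min-cost flow therefore finds an integer vector $0\le\bar y\le y^+$ with $\|y^--\bar y\|_\delta\le Z$. We return $y=y^+-\bar y$, which satisfies $\|w-y\|_\delta\le2Z$.

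**Runtime analysis.** The value $N_j(X)$ is a min-cost flow problem on the edges that leave or connect nodes of $X$. The outside of $X$ is merged into one vertex, and each node of $X$ is joined to it by an extra edge of length $\sigma_j$. By (T2), these problems have total size $\tilde O(mn^\varepsilon)$ per stage. The seeds are found by (T3). Steps 3–5 and the moats need $O(\log n)$ multi-source shortest-path computations per stage; links and groups are read off the edges between Voronoi cells. All numbers stay polynomial, since $\|g_i\|_1\le3\|g_{i-1}\|_1$. The total time is $mn^{\varepsilon+o(1)}$, and we halve $\varepsilon$. ∎

## 5 Repair with Slack: Rounding on a Forest

*Proof of Theorem 3.3(a).* Let $s=q-\sum_ca_c\ge1$. Define the integer slack of color $c$ at a center $v$ by
$$\lambda_c(v)=q\,x_c(v)-a_c\sum_{c'}x_{c'}(v).$$
The counts at $v$ are fair exactly when all $\ell$ slacks are nonnegative. Let $\theta_c\in\mathbb Z^\ell$ be the vector $a$ with $s$ added to coordinate $c$. It is a fair count vector with $q$ points. Since $\sum_c\lambda_c(v)=s\sum_cx_c(v)$, we have
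$$x(v)=\frac1{qs}\sum_c\lambda_c(v)\,\theta_c.\tag{12}$$

**Step 1: fix each slack separately.** For each $c$, compute a cheapest integer flow that turns $\lambda_c$ into a nonnegative vector $\lambda'_c$. The slacks of an optimal repair are feasible targets. Moving one point changes the slacks at each endpoint by at most $2q$ in total. Hence the $\ell$ flows together cost at most $2qA^*$.

Put $t_c=\lambda'_c/(qs)$ and $x'=\sum_ct_c\theta_c$. By (12), moving from $x$ to these fractional counts costs at most $2qA^*$.

**Step 2: round on the support.** Let $F$ be a spanning forest of the edges used by any of the flows. The flows are integral, so $F$ has length at most $2qA^*$. On each tree of $F$, the counts $x'$ and $x$ have the same totals.

Root each tree. Define $\hat t_c$ by rounding down the sum of $t_c$ over every proper rooted subtree, while keeping the sum over the whole tree. Then $\hat t_c\ge0$, and $\hat t_c$ is integral except possibly at the roots.

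Let $\hat x=\sum_c\hat t_c\theta_c$. It is fair at every center, being a nonnegative combination of fair vectors. It is integral away from the roots. It is also integral at each root, because the totals of the tree are integers. Changing $x'$ into $\hat x$ moves mass at most $\ell q$ across each edge of $F$. So $\hat x$ is a repair of cost at most $(2q+2\ell q^2)A^*$. The running time is dominated by the $\ell$ min-cost flows. ∎

## Appendix A: Missing Proofs

**Proof of Lemma 3.1.** We use the bucketing method of Indyk and Motwani (1998); see Har-Peled et al. (2013) for related spanners. Apply a Gaussian projection to $d'=\lceil\varepsilon\log_9n\rceil$ dimensions. The squared length of a vector is multiplied by a $\chi^2$ variable with $d'$ degrees of freedom. The tail of this variable beyond $td'$ has probability at most $(te^{1-t})^{d'/2}$, on either side of $t=1$. So with high probability, after scaling by a constant, no distance in $P$ shrinks and none grows by more than $O_\varepsilon(1)$. We work with the projected points and discard duplicate centers.

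For each scale $\sigma=\frac14,\frac12,1,\dots,\mathrm{poly}(n)$, take a grid whose cells have diameter $\sigma$. Register each center in every cell that meets the ball of radius $\sigma$ around it. By a volume argument there are at most $9^{d'}=O(n^\varepsilon)$ such cells. In each cell, choose one registered center as the representative, and join it to all other centers registered there. The length of an edge is the projected distance, rounded up.

Two centers at distance at most $\sigma$ are registered in a common cell. They are therefore joined by at most two edges, each of projected length at most $3\sigma$. This gives constant stretch.

For $p\in P$, find the smallest scale at which the cell of $p$ has a representative, and let $\phi(p)$ be that representative. It is within $2\sigma$ of $p$. A representative exists as soon as $\sigma$ reaches the distance from $p$ to $C$. So $\phi(p)$ is a 4-approximate nearest center after projection. ∎

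**Proof of Lemma 3.2.** Send each cluster of an optimal fair solution, with center $o$, to the center $v(o)\in C$ nearest to $o$. A union of fair sets is fair, so the resulting counts form a repair. For a point $p$ of this cluster,
$$\|\phi(p)-v(o)\|_2\le2\|\phi(p)-o\|_2\le2\|p-\phi(p)\|_2+2\|p-o\|_2.$$
Sum over $p$. The unconstrained optimum is at most $\mathrm{OPT}$, so (T5) and Lemma 3.1 give the bound. ∎

**Proof of Lemma 4.1.** State $0$ has all three properties, because every edge is longer than $4R$. Assume them for state $i-1$.

*(I1).* Let $p$ be a node of level $j$ outside $S_i$. It was not absorbed in pass $j$, so it was more than $4R\sigma_j$ from $S_i$ at the start of that pass. Every node added in that pass or later has level at least $j$, and is more than $4R\sigma_j$ from $p$ by induction. Thus $\delta_{i-1}(p,S_i)>4R\sigma_j$.

A $\delta_i$-path from $p$ either reaches $S_i$ or is a $\delta_{i-1}$-path. This proves (I1) for all pairs involving a node outside $S_i$. A path between distinct nodes of level $i$ contains a $\delta_{i-1}$-segment between two different components of $S_i$. Such a segment is longer than $4R\sigma_i$.

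*(I2).* Let $(v,j)$ be clean in state $i$. Then $B_i(v,\sigma_j)$ avoids $S_i$. So the ball, its cone, its levels and the residual on it are the same as in state $i-1$. Moreover, a function that is 1-Lipschitz in $\delta_i$ is 1-Lipschitz in $\delta_{i-1}$.

For $j<i$, the claim now follows by induction. For $j=i$, the ball lies in a set $X$ of the cover of state $i-1$. This set is not heavy, since every heavy set lies in $S_i$. Dividing a test function by $R$ gives
$$\|g_i\|_{K_{v,\sigma_i}}\le R\,N_{i-1}(X)\le\eta\sigma_i.$$

*(I3).* By (I1), the cone $K_{p,\sigma_i}$ vanishes on every other node of level $i$. It equals $\sigma_i$ on $p$, so the claim follows from the rounding rule. ∎

## References

- A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.*, 1995.
- B. Awerbuch, B. Berger, L. Cowen, D. Peleg. Near-linear time construction of sparse neighborhood covers. *SIAM J. Comput.*, 1998.
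- A. Backurs, P. Indyk, K. Onak, B. Schieber, A. Vakilian, T. Wagner. Scalable fair clustering. *ICML*, 2019.
- S. Bandyapadhyay, E. Chlamtáč, Z. Friggstad, M. Jamshidian, Y. Makarychev, A. Vakilian. A polynomial-time approximation for pairwise fair $k$-median clustering. arXiv:2405.10378, 2024.
- S. Bandyapadhyay, F. Fomin, K. Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. *ICALP*, 2021.
- M. Bateni, M. Hajiaghayi, D. Marx. Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth. *J. ACM*, 2011.
- S. Bera, D. Chakrabarty, N. Flores, M. Negahbani. Fair algorithms for clustering. *NeurIPS*, 2019.
- I. Bercea, M. Groß, S. Khuller, A. Kumar, C. Rösner, D. Schmidt, M. Schmidt. On the cost of essentially fair clusterings. *APPROX*, 2019.
- M. Böhm, A. Fazzone, S. Leonardi, C. Schwiegelshohn. Fair clustering with multiple colors. arXiv:2002.07892, 2020.
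- J. van den Brand, L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. *FOCS*, 2023.
- L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. *FOCS*, 2022.
- F. Chierichetti, R. Kumar, S. Lattanzi, S. Vassilvitskii. Fair clustering through fairlets. *NIPS*, 2017.
- R. Cole, R. Hariharan, M. Lewenstein, E. Porat. A faster implementation of the Goemans–Williamson clustering algorithm. *SODA*, 2001.
- Z. Dai, Y. Makarychev, A. Vakilian. Fair representation clustering with several protected classes. *FAccT*, 2022.
- A. Draganov, D. Saulpic, C. Schwiegelshohn. Settling time vs. accuracy tradeoffs for clustering big data. *SIGMOD*, 2024.
- D. Eppstein, S. Har-Peled, A. Sidiropoulos. Approximate greedy clustering and distance selection for graph metrics. *J. Comput. Geom.*, 2020.
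- M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
- S. Har-Peled, P. Indyk, A. Sidiropoulos. Euclidean spanners in high dimensions. *SODA*, 2013.
- P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. *STOC*, 1998.
- S. H.-C. Jiang, Y. Jin, J. Lou, P. Lu. Local search for clustering in almost-linear time. arXiv:2504.03513, 2025.
- C. Rösner, M. Schmidt. Privacy preserving clustering with constraints. *ICALP*, 2018.
- A. Vakilian. Tight approximations for pairwise fair clustering via scalar repair on tree embeddings. arXiv:2611.40409, 2026.
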